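\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tinf}{\mathcal{T}_\infty}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Asymptotics of Positive Semigroups via Entrance Laws}
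\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47D06; Secondary 46B42, 47A35, 47B65, 47D03}
\keywords{Convergence of positive semigroups; semigroup at infinity;
AM-compact operators; lower bounds; entrance laws; asymptotic periodicity}

\begin{abstract}
Gl\"uck and Haase showed that a bounded positive representation of a
commutative semigroup on a Banach lattice approaches a compact group acting
on an atomic lattice, provided that it is bounded on a dense principal ideal
and quasi-compact relative to that ideal. We replace these hypotheses by
three independent conditions which together are necessary and sufficient, on
every Banach lattice: tightness of the orbits, mean ergodicity along
subsemigroups of finite index, and an asymptotic lower bound for one of the
two parts in any splitting of suitable fixed vectors. The proof applies
Lyapunov's convexity theorem in the vector lattice of backward orbits of the
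dual semigroup.

For an irreducible semigroup with a non-zero positive fixed vector the third
condition alone suffices, and this leads to several zero--one laws. We also
remove order continuity of the norm from the convergence theorems of Gerlach
and of Gerlach and Gl\"uck for semigroups that dominate an AM-compact
operator.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the long-term behaviour of a bounded semigroup
$T=(T_s)_{s\in S}$ of positive operators on a Banach lattice $E$. As in the
paper \cite{GH} of Gl\"uck and Haase, $S$ is any Abelian semigroup with zero,
no continuity in $s$ is assumed, and the central object is the
\emph{semigroup at infinity} $\Tinf$, the set of strong cluster points of the
net $(T_s)_{s\in S}$.

Their main theorem on positive semigroups, \cite[Theorem~4.3]{GH}, starts
from the following \emph{standard assumptions}: $E$ has a quasi-interior
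point $y$, the semigroup restricts to a bounded semigroup on the principal
ideal $E_y$, and
\begin{equation}\label{e.qc}
\inf\bigl\{\norm{T_s-K}_{\mathcal L(E_y;E)} \;\big|\; s\in S,\
K\colon E_y\to E \text{ compact}\bigr\}=0 .
\end{equation}
It concludes that $\Tinf$ is non-empty and strongly compact and consists of
AM-compact operators. Let us call $T$ \textbf{asymptotically atomic} if this
conclusion holds. Such a semigroup behaves in the long run like a compact
group on an atomic lattice, and for $S=\R_+$ it converges strongly.

The standard assumptions are far from necessary. Condition \eqref{e.qc} is
uniform in the initial value, and it fails already for the transfer operator
of the doubling map (Example~\ref{x.doubling}). It also asks that almost all
of $T_s$ be compact, whereas one often controls only a small part of $T_s$.
Our aim is to determine exactly which semigroups are asymptotically atomic,
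by a criterion that needs only partial information on individual orbits.

\medskip
The criterion is based on what we call a \emph{minorant set} of a fixed vector
$y\ge0$ (Section~\ref{s.notions}). This is a compact set $C$ of positive
vectors such that, however $y$ is split into two positive parts, at each late
time one of the two evolved parts almost dominates some element of $C$. The
elements of $C$ may be very small, and the time one has to wait may depend on
the splitting.

Since no compactness of orbits is available at the outset, the Jacobs--de
Leeuw--Glicksberg theory cannot be our starting point. We work instead with
the bounded backward orbits of the dual semigroup, called \emph{entrance
laws}. They always form a vector lattice on which $S$ acts by automorphisms
(Section~\ref{s.entrance}). Minorant sets prevent two disjoint entrance laws
from looking alike at infinity, while Lyapunov's convexity theorem produces
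such pairs unless the mass sits on finitely many atoms. This leads to our
main result, Theorem~\ref{t.main}.

\medskip
Section~\ref{s.irr} treats irreducible semigroups, for which the criterion
becomes particularly simple, and Section~\ref{s.conv} contains the
consequences for strong convergence. In Section~\ref{s.concl} we discuss
earlier results and give examples that delimit ours.

\subsection*{Relation to Earlier Work}

The closest results known to us are those of \cite{GH}, of Gerlach and
Gl\"uck \cite{GG}, and of Gerlach, Gl\"uck and Kunze \cite{GGK}. We go beyond
them as follows.
\begin{enumerate}
\item[1)] The hypotheses of \cite[Theorem~4.3]{GH} are replaced by necessary
and sufficient ones (Theorem~\ref{t.main}). Nothing is assumed about $E$, not
even the existence of a quasi-interior point.
\item[2)] An irreducible semigroup with a fixed vector $y>0$ is
asymptotically periodic if and only if $y$ has a minorant set not containing
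$0$. In particular, it suffices that the orbits starting in $[0,y]$ are
attracted by a set $D+[0,v]$ with $D$ compact and $y\not\le v$
(Theorem~\ref{t.irr}).
\item[3)] For irreducible bi-Markov semigroups on $\mathrm L^p$, the infimum
in \eqref{e.qc} need only be less than $1$, and a non-uniform version of this
is enough. The constant is optimal (Theorem~\ref{t.Lp}).
\item[4)] The theorems on semigroups that dominate an AM-compact operator,
\cite[Theorem~3.11]{GG} and \cite[Theorem~7.5]{GH}, are extended from
lattices with order continuous norm to all Banach lattices
(Theorem~\ref{t.dom}).
\end{enumerate}
Positivity is essential to our method, so the Banach space result
\cite[Theorem~3.1]{GH} is not addressed.

\subsection*{Notation and Conventions}

Throughout, $E\neq\{0\}$ is a real Banach lattice; in the complex case one
passes to the real part. For lattice theory we refer to \cite{MN,Sch}. We
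write $x>0$ for $0\le x\neq0$. An operator is \textbf{AM-compact} if it maps
order intervals to relatively compact sets.

The Abelian semigroup $S$ has a neutral element $0$ and is directed by
$s\le t\Leftrightarrow t\in s+S$. The letter $T$ always denotes a family of
positive operators on $E$ with $T_0=I$, $T_{s+t}=T_sT_t$ and
$M:=\sup_s\norm{T_s}<\infty$. A vector is \textbf{fixed} if it is fixed by all
$T_s$, and a functional if it is fixed by all $T_s'$. The semigroup is
\textbf{irreducible} if it has no invariant closed ideals except $\{0\}$ and
$E$. In that case each fixed vector $y>0$ is quasi-interior and each fixed
functional $\vphi>0$ is strictly positive. Results from \cite{GH} are numbered
as in the arXiv version of November 2018.

\section{Tightness, Ergodicity and Minorants}\label{s.notions}

\subsection*{Asymptotically Atomic Semigroups}

We use the following facts from \cite[Theorem~2.2, Proposition~2.5,
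Lemma~4.1]{GH}. The set $\Tinf$ is non-empty and strongly compact if and only
if each universal subnet of $(T_s)_s$ converges strongly. In this case $\Tinf$
contains a positive projection $P_\infty$ that commutes with $T$ and satisfies
$T_s(I-P_\infty)\to0$ strongly. Its range $E_\infty$ is a Banach lattice for
the induced order and an equivalent norm. The strong closure $\calG$ of
$\{T_s|_{E_\infty}\mid s\in S\}$ is a strongly compact group of positive
operators.

The structural assertions of \cite[Theorem~4.3]{GH} depend only on $T$ being
asymptotically atomic. We recall the argument in the form needed here.

\begin{prop}\label{p.structure}
Let $T$ be asymptotically atomic.
\begin{enumerate}
\item[a)] $E_\infty$ is atomic with order continuous norm. In particular, its
atoms span a dense subspace.
\item[b)] For each atom $e>0$ of $E_\infty$, the orbit $\calG e$ is a finite
set of pairwise disjoint atoms of $E_\infty$, permuted by each $T_s$.
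\item[c)] If $T$ is irreducible and $P_\infty\ne0$, then one such orbit spans
$E_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
a) As $P_\infty$ is AM-compact, the order intervals of $E_\infty$ are compact.
This is equivalent to the claim by \cite[Theorem~6.1]{Wnuk}.

b) The group $\calG$ maps atoms to atoms, and distinct normalized positive
atoms have distance at least $1$. By compactness, $\calG e$ meets only finitely
many rays. It meets each at most once, for $ge=ce$ with $g\in\calG$ forces
$(c^n)_{n\in\mathbb Z}$ to be bounded.

c) The sum $y$ of the elements of $\calG e$ is fixed, so $E_y$ is dense in
$E$. Moreover, $P_\infty E_y\subseteq\spann\calG e$.
\end{proof}

\subsection*{Tightness and Mean Ergodicity}

We call $T$ \textbf{tight} if for all $x\in E_+$ and $\eps>0$ there is
$u\in E_+$ with
\[ \limsup_{s\in S}\norm{(T_sx-u)^+}\le\eps. \]

A subsemigroup $H\subseteq S$ has \textbf{finite index} if it is the kernel
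of a homomorphism $\pi$ of $S$ onto a finite group. If $n$ is the order of
this group, then $ns\in H$ for all $s$, so $H$ is cofinal. Let $\fix_H(T)$ and
$\fix_H(T')$ denote the common fixed spaces of the $T_s$ and of the $T_s'$,
$s\in H$. For $p\in\fix_H(T)$ the vector $T_sp$ depends only on $\pi(s)$.
Indeed, if $\pi(s)=\pi(t)=-\pi(r)$, then $T_sp=T_{s+r+t}p=T_tp$. Thus $p$ has
a finite orbit, and so has each element of $\fix_H(T')$.

Following \cite{GH}, $S$ is \textbf{essentially divisible} if for all $s\in S$
and $n\in\N$ there are $t_1,t_2\in S$ with $nt_1=s+nt_2$. An example is
$\R_+$. In this case $S$ is its only subsemigroup of finite index.

The semigroup $(T_s)_{s\in H}$ is \textbf{mean ergodic} if
$\overline{\conv}\{T_sx\mid s\in H\}$ meets $\fix_H(T)$ for each $x\in E$. By
the criterion of Sine and Nagel \cite{Sine,Nagel}, this holds if and only if
$\fix_H(T)$ separates $\fix_H(T')$. Hence it suffices to check the definition
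for $x\ge0$. We call $T$ \textbf{hereditarily mean ergodic} if
$(T_s)_{s\in H}$ is mean ergodic for each $H$ of finite index.

\begin{lem}\label{l.tight}
\begin{enumerate}
\item[a)] If some quasi-interior point has an order bounded orbit, then $T$
is tight.
\item[b)] If $E$ has order continuous norm and $T$ is tight, then $T$ is
hereditarily mean ergodic.
\item[c)] If $E$ is an AL-space and $T$ is mean ergodic, then $T$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in E_+$.

a) If $y$ is quasi-interior and $T_sy\le u$ for all $s$, then
$(T_sx-nu)^+\le T_s(x-ny)^+$, and $(x-ny)^+\to0$ as $n\to\infty$.

b) Let $H$ have finite index, and let $\Delta$ be the intersection over
$t\in S$ of the weak$^*$ closures in $E''$ of
$\conv\{T_sx\mid t\le s\in H\}$. This set is non-empty, convex, weak$^*$
compact and invariant under $T_s''$ for $s\in H$. Order intervals of $E$ are
weakly compact. So for each $\eps>0$ tightness gives $u\in E_+$ such that
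$\Delta$ lies within distance $\eps$ of $[0,u]\subseteq E$. Thus
$\Delta\subseteq E$. The Markov--Kakutani theorem yields
$p\in\Delta\cap\fix_H(T)$, and $p\in\overline{\conv}\{T_sx\mid s\in H\}$ by
Mazur's theorem.

c) Let $p\ge0$ be a fixed vector in the closed convex hull of the orbit of
$x$, and let $Q$ be the band projection onto $\{p\}^d$. As the norm is
additive on $E_+$, we have $\inf_s\norm{QT_sx}=0$. Since
$(T_sx-np)^+\to QT_sx$ as $n\to\infty$, there are $s$ and $n$ with
$\norm{(T_sx-np)^+}\le\eps/M$. Then $\norm{(T_tx-np)^+}\le\eps$ for all
$t\ge s$.
\end{proof}

\subsection*{Minorant Sets}

Let $y\ge0$ be a fixed vector. A \textbf{minorant set} of $y$ is a non-empty
compact set $C\subseteq[0,y]$ such that
\begin{equation}\label{e.minorant}
\lim_{s\in S}\,\min\bigl\{\dist(T_sx,\,C+E_+),\ \dist(T_s(y-x),\,C+E_+)\bigr\}=0
\end{equation}
for each $x\in[0,y]$. Note that
$\dist(z,C+E_+)=\min_{g\in C}\norm{(g-z)^+}$. We say that $T$ has
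\textbf{enough minorants} if for each fixed functional $\vphi>0$ there are a
fixed vector $y\ge0$ and a minorant set $C$ of $y$ with $\vphi(g)>0$ for all
$g\in C$.

\begin{lem}\label{l.sources}
Let $y\ge0$ be a fixed vector and $\vphi\in E'_+$. Under each of the following
conditions, $y$ has a minorant set on which $\vphi$ does not vanish anywhere.
\begin{enumerate}
\item[1)] There are a compact set $D\subseteq E$ and $v\in E_+$ such that
$\vphi((y-v)^+)>0$ and $\dist(T_sx,D+[0,v])\to0$ for each $x\in[0,y]$.
\item[2)] There is an AM-compact operator $K\ge0$ such that $\vphi(Ky)>0$ and
$K\le T_r$ for some $r\in S$.
\item[3)] There is an AM-compact operator $K\ge0$ such that $\vphi(Ky)>0$ and
$\norm{(Kx-T_sx)^+}\to0$ for each $x\in[0,y]$.
\end{enumerate}
\end{lem}

\begin{proof}
1) For $c\in D$ put $g(c):=c^+\wedge y$ and $h(c):=(y-v-c)^+\wedge y$. Then
$g(c)+h(c)\ge(y-v)^+$, so $g(c)$ or $h(c)$ belongs to the compact set
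\[ C:=\bigl\{f\in g(D)\cup h(D)\;\big|\;
\vphi(f)\ge\tfrac12\vphi((y-v)^+)\bigr\}. \]
If $z\in[0,y]$ is written as $z=c+w+d$ with $c\in D$ and $w\in[0,v]$, then
$g(c)\le z+\abs d$ and $h(c)\le y-z+\abs d$. Taking $z=T_sx$ gives
\eqref{e.minorant}.

In cases 2) and 3) we have $v:=y-Ky\ge0$, and 1) holds with
$D:=\overline{K[0,y]}$. In case 2) this follows from
$T_{r+s}x=KT_sx+(T_r-K)T_sx$, and in case 3) from
\[ \dist(T_sx,\,Kx+[0,v])\le\norm{(Kx-T_sx)^+}+\norm{(K(y-x)-T_s(y-x))^+}.
\qedhere \]
\end{proof}

\section{The Lattice of Entrance Laws}\label{s.entrance}

An \textbf{entrance law} is a norm bounded family $\psi=(\psi_t)_{t\in S}$ in
$E'$ such that
\[ T_s'\psi_{t+s}=\psi_t\qquad(s,t\in S). \]
The name, and the idea of studying extremal such families, are borrowed from
the theory of Markov processes \cite{Dynkin}. Let $Z$ be the space of all
entrance laws, ordered componentwise, and put
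$\norm\psi:=\limsup_t\norm{\psi_t}$. Then $\sup_t\norm{\psi_t}\le M\norm\psi$,
so this is a norm. It is monotone on $Z_+$.

\begin{lem}\label{l.Z}
\begin{enumerate}
\item[a)] $Z$ is a Dedekind complete vector lattice, with
\begin{equation}\label{e.inf}
(\psi\wedge\chi)_t=\text{\rm weak$^*$-}\lim_{s\in S}
T_s'(\psi_{t+s}\wedge\chi_{t+s}).
\end{equation}
For each $x\in E_+$ the functional $\psi\mapsto\psi_0(x)$ is order continuous.
\item[b)] The maps $\sigma_s\psi:=(T_s'\psi_t)_{t}$ are isometric lattice
automorphisms of $Z$, with $\sigma_{s+r}=\sigma_s\sigma_r$ and
$\sigma_s^{-1}\psi=(\psi_{t+s})_t$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Since $T_r'(\psi_{t+r}\wedge\chi_{t+r})\le\psi_t\wedge\chi_t$ for all $r$
and $t$, the net in \eqref{e.inf} decreases. It is norm bounded, so it has a
weak$^*$ limit $\omega_t$. Weak$^*$ continuity of $T_r'$ gives
$T_r'\omega_{t+r}=\omega_t$. Hence $\omega\in Z$, and $\omega\le\psi,\chi$. If
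$\zeta\in Z$ and $\zeta\le\psi,\chi$, then
$\zeta_t=T_s'\zeta_{t+s}\le T_s'(\psi_{t+s}\wedge\chi_{t+s})$, so
$\zeta\le\omega$. Finally, an order bounded monotone net in $Z$ converges
weak$^*$ in each component. The limit lies in $Z$ and is the supremum or
infimum of the net. This proves the remaining claims.

b) The two maps are positive and inverse to each other, and the second one is
isometric.
\end{proof}

Entrance laws control the seminorm $q(x):=\limsup_s\norm{T_sx}$. For the
powers of a contraction this goes back to Lin \cite{Lin} and Derriennic
\cite{Der}.

\begin{lem}\label{l.q}
For each $x\in E$,
\[ q(x)\le2M^2\sup\{\abs{\psi_0(x)}\mid\psi\in Z_+,\ \norm\psi\le1\}. \]
\end{lem}

\begin{proof}
For $s\in S$ choose $\theta_s\in E'_+$ with $\norm{\theta_s}\le1$ and
\[ \abs{\theta_s(T_{2s}x)}\ge\tfrac12\norm{T_{2s}x}\ge q(x)/(2M). \]
If $t\le s$, say $s=t+a$, put $\psi^s_t:=T_{s+a}'\theta_s$. This is well
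defined even if $S$ is not cancellative, because $s=t+b$ implies
$s+a=t+b+a=s+b$. For all other $t$ put $\psi_t^s:=0$. Then
$\norm{\psi^s_t}\le M$, $\psi_0^s=T_{2s}'\theta_s$, and
$T_r'\psi^s_{t+r}=\psi^s_t$ whenever $s\ge t+r$. By Tychonoff's theorem,
$(\psi^s)_s$ has a cluster point $\psi$ in the product of the weak$^*$
topologies. It satisfies $\psi\in Z_+$, $\norm\psi\le M$ and
$\abs{\psi_0(x)}\ge q(x)/(2M)$.
\end{proof}

\subsection*{Limits of Entrance Laws}

Fix, once and for all, an ultrafilter $\calU$ on $S$ that contains all tails
$s+S$. Its members are cofinal. Define
\[ L\colon Z\to E',\qquad L\psi:=\text{weak$^*$-}\lim_{t\to\calU}\psi_t . \]
This is a positive linear contraction with $L\sigma_s=T_s'L$.

Let $y\ge0$ be a fixed vector. Then $\psi_t(y)=\psi_0(y)$ for all $t$. For
$g\in[0,y]$ and $\psi\in Z_+$ it follows that $0\le(L\psi)(g)\le\psi_0(y)$.
Consequently,
\begin{equation}\label{e.oc}
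\psi\mapsto(L\psi)(g)\quad\text{is order continuous on $Z$ for each
$g\in[0,y]$.}
\end{equation}

\begin{lem}\label{l.disjoint}
Let $y\ge0$ be a fixed vector and let $\chi^1,\chi^2\in Z_+$ be disjoint.
\begin{enumerate}
\item[a)] For each $\delta>0$ there are $t\in S$ and $x\in[0,y]$ such that
\[ \chi^1_{t+s}(T_sx)+\chi^2_{t+s}(T_s(y-x))<\delta\qquad(s\in S). \]
\item[b)] Each minorant set $C$ of $y$ contains a vector at which $L\chi^1$ or
$L\chi^2$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
a) By \eqref{e.inf},
$\lim_t(\chi^1_t\wedge\chi^2_t)(y)=(\chi^1\wedge\chi^2)_0(y)=0$. The
Riesz--Kantorovich formula therefore yields $t$ and $x\in[0,y]$ with
$\chi^1_t(x)+\chi^2_t(y-x)<\delta$. This sum equals the one in the claim.

b) Otherwise there is $\delta>0$ with $L\chi^1,L\chi^2\ge3\delta$ on $C$.
Bounded weak$^*$ convergence is uniform on compact sets. So the set of those
$r$ for which $\chi^1_r,\chi^2_r\ge2\delta$ on $C$ belongs to $\calU$ and is
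cofinal. Take $t$ and $x$ from a). For cofinally many $s$ and all $z\in C+E_+$
we obtain
\[ \chi^1_{t+s}(z-T_sx)\ge\delta\quad\text{and}\quad
\chi^2_{t+s}(z-T_s(y-x))\ge\delta. \]
As $\chi^1$ and $\chi^2$ are bounded families, this contradicts
\eqref{e.minorant}.
\end{proof}

\section{The Main Result}\label{s.main}

Let $A$ be the (possibly empty) set of positive atoms of $Z$ of norm one.
Distinct elements of $A$ are disjoint, and the group $\Gamma$ generated by the
$\sigma_s$ permutes $A$. We have $Z=Z_a\oplus Z_c$, where $Z_a$ is the band
generated by $A$ and the complementary band $Z_c$ has no atoms. For finite
$B\subseteq A$ the space $\spann B$ is a projection band. Each positive element
of $Z_a$ is the supremum of its components in these bands.

For $u\in E_+$ and $\delta>0$ let
\[ W(u,\delta):=\bigl\{\psi\in Z_+\;\big|\;\norm\psi\le1,\
\liminf\nolimits_t\psi_t(u)\ge\delta\bigr\}. \]
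This set is convex and $\Gamma$-invariant. The next result is the key step.

\begin{prop}\label{p.key}
Suppose that $T$ has enough minorants. Then for all $u\in E_+$ and $\delta>0$
there is a finite set $B\subseteq A$ such that no element of $W(u,\delta)$ is
disjoint from $B$.
\end{prop}

\begin{proof}
Assume that $W_B:=W(u,\delta)\cap B^d$ is non-empty for each finite
$B\subseteq A$. The weak$^*$ closures $\Delta_B$ of the sets $L(W_B)$ form a
downward directed family of non-empty, convex, weak$^*$ compact subsets of
$E'_+$. So their intersection $\Delta$ is non-empty. From
$\sigma_sW_B=W_{\sigma_sB}$ we get $T_s'\Delta_B\subseteq\Delta_{\sigma_sB}$.
Since $B\mapsto\sigma_sB$ permutes the finite subsets of $A$, it follows that
$T_s'\Delta\subseteq\Delta$. By the Markov--Kakutani theorem, $\Delta$ contains
a fixed functional $\vphi$. It is non-zero, as $\vphi(u)\ge\delta$.

By hypothesis there are a fixed vector $y\ge0$, a minorant set $C$ of $y$ and
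$\kappa>0$ with $\vphi>4\kappa$ on $C$. Choose $g_1,\dots,g_n\in C$ such that
each element of $C$ is within distance $\kappa$ of some $g_j$. By \eqref{e.oc},
the positive functionals $\lambda_j(\psi):=(L\psi)(g_j)$ are order continuous.

Since $\vphi\in\Delta_\emptyset$, there is $\psi^1\in Z_+$ with
$\norm{\psi^1}\le1$ and $\lambda_j(\psi^1)>4\kappa$ for all $j$. Write
$\psi^1=\alpha^1+\beta^1$ with $\alpha^1\in Z_a$ and $\beta^1\in Z_c$. By order
continuity we may decrease $\alpha^1$, keeping these properties of $\psi^1$,
so that $\alpha^1\in\spann B$ for some finite $B\subseteq A$. Since also
$\vphi\in\Delta_B$, there is $\psi^2\in W_B$ with $\lambda_j(\psi^2)>4\kappa$
for all $j$. Write $\psi^2=\alpha^2+\beta^2$ in the same way. Then $\alpha^1$
and $\alpha^2$ are disjoint.

Lemma~\ref{l.lyapunov} provides a band projection $P$ on $Z_c$ with
$\lambda_j(P\beta^i)=\frac12\lambda_j(\beta^i)$ for all $i$ and $j$. The
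entrance laws
\[ \chi^1:=\alpha^1+P\beta^1,\qquad\chi^2:=\alpha^2+(I-P)\beta^2 \]
are disjoint. They satisfy $0\le\chi^i\le\psi^i$ and
$\lambda_j(\chi^i)>2\kappa$. As $\norm{L\chi^i}\le1$, both $L\chi^1$ and
$L\chi^2$ exceed $\kappa$ on all of $C$. This contradicts
Lemma~\ref{l.disjoint}.b).
\end{proof}

Let us say that $Z$ is \textbf{finitely concentrated} if for all $x\in E_+$ and
$\eps>0$ there is a finite $\Gamma$-invariant set $B\subseteq A$ such that
\begin{equation}\label{e.conc}
\psi_0(x)\le\eps\qquad\text{for all $\psi\in Z_+\cap B^d$ with
$\norm\psi\le1$.}
\end{equation}

\begin{prop}\label{p.conc}
If $T$ is tight and has enough minorants, then $Z$ is finitely concentrated.
\end{prop}

\begin{proof}
Given $x$ and $\eps$, choose $u\in E_+$ with
$\limsup_s\norm{(T_sx-u)^+}\le\eps/2$. For $\psi\in Z_+$,
\[ \psi_0(x)=\psi_s(T_sx)\le\psi_s(u)+\norm{\psi_s}\,\norm{(T_sx-u)^+}. \]
So $\norm\psi\le1$ and $\psi_0(x)\ge\eps$ imply $\psi\in W(u,\eps/2)$. By
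Proposition~\ref{p.key}, \eqref{e.conc} holds for some finite $B$, and then for
each larger set.

It remains to see that the orbit $\Gamma a$ of each $a\in A$ is finite. Some
component of $a$ is non-zero. Replacing $a$ by a suitable $\sigma_t^{-1}a$, we
may assume that $a_0\neq0$. By the first paragraph, $a$ belongs to some set
$W(\tilde u,\delta)$, and hence so does all of $\Gamma a$.
Proposition~\ref{p.key} shows that $W(\tilde u,\delta)\cap A$ is finite.
\end{proof}

\begin{prop}\label{p.lift}
If $Z$ is finitely concentrated and $T$ is hereditarily mean ergodic, then $T$
is asymptotically atomic.
\end{prop}

\begin{proof}
Fix $x\in E_+$ and $\eps>0$, and take a finite $\Gamma$-invariant $B$ with
\eqref{e.conc}. Each $\psi\in Z_+$ with $\norm\psi\le1$ can be written as
\[ \psi=\sum_{a\in B}c_aa+\omega,\qquad 0\le c_a\le1,\quad
\omega\in Z_+\cap B^d,\quad\norm\omega\le1. \]
As $B$ is invariant, \eqref{e.conc} applies to each $\sigma_s\omega$. Thus
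$0\le\omega_0(T_sx)\le\eps$ for all $s\in S$.

The subsemigroup $H:=\{s\mid\sigma_sa=a\text{ for all }a\in B\}$ has finite
index. Choose $p\in\fix_H(T)\cap\overline{\conv}\{T_sx\mid s\in H\}$. Then
$a_0(p)=a_0(x)$ for $a\in B$, and $0\le\omega_0(p)\le\eps$. Hence
$\abs{\psi_0(x-p)}\le\eps$, and Lemma~\ref{l.q} gives $q(x-p)\le2M^2\eps$. So
$T_sx$ eventually stays within distance $3M^2\eps$ of the orbit of $p$, which
is finite. Since $\eps$ was arbitrary, each universal subnet of $(T_sx)_s$ is a
Cauchy net. As $E_+$ spans $E$, the set $\Tinf$ is non-empty and strongly
compact.

Next, partition $[0,x]$ into finitely many sets such that
$\sum_{a\in B}\abs{a_0(z-w)}\le\eps$ whenever $z,w$ lie in the same set. For
such $z,w$ we have $\abs{z-w}\le x$, hence $\abs{\psi_0(z-w)}\le2\eps$ for all
$\psi$ as above, and so $q(z-w)\le4M^2\eps$. Each $Q\in\Tinf$ satisfies
$\norm{Q(z-w)}\le q(z-w)$. Therefore $Q[0,x]$ is totally bounded.
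\end{proof}

We can now state and prove the characterization.

\begin{thm}\label{t.main}
For a bounded positive semigroup $T=(T_s)_{s\in S}$ on an arbitrary Banach
lattice $E$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Tinf$ is non-empty and strongly compact and consists of
AM-compact operators.
\item[(ii)] $T$ is tight, is hereditarily mean ergodic, and has enough
minorants.
\end{enumerate}
In this case the assertions of Proposition~\ref{p.structure} hold, and the
minorant sets can be chosen to be singletons. If $E$ has order continuous
norm, the ergodicity condition in {\rm(ii)} can be omitted.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): Combine Propositions~\ref{p.conc} and~\ref{p.lift}.

\smallskip\noindent
(i)$\Rightarrow$(ii): For $x\in E_+$ the net $(T_sx)_s$ approaches the compact
set $\calG P_\infty x\subseteq E_+$. Taking for $u$ the supremum of a finite
$\eps$-dense subset of it, we see that $T$ is tight.

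Let $H$ have finite index and $0\ne\theta\in\fix_H(T')$. As $H$ is cofinal,
$\theta$ vanishes on $\ker P_\infty$. So $\theta(e)\ne0$ for some atom $e>0$ of
$E_\infty$. The operators $T_s$, $s\in H$, act on the finite set $\calG e$ as a
group of permutations. The average $p$ of $\{T_se\mid s\in H\}$ therefore lies
in $\fix_H(T)$, and $\theta(p)=\theta(e)\neq0$. Thus $T$ is hereditarily mean
ergodic.

Let $\vphi>0$ be a fixed functional. As before, $\vphi(e)>0$ for some atom
$e>0$ of $E_\infty$. The vector $y:=\sum_{f\in\calG e}f$ is fixed. For
$x\in[0,y]$ and $s\in S$ we have $T_sP_\infty x\in[0,y]\cap E_\infty$, so
$T_sP_\infty x=\sum_{f\in\calG e}c_ff$ with $0\le c_f\le1$. Hence
$T_sP_\infty x$ or $y-T_sP_\infty x$ dominates $e/2$. Since
$T_sx-T_sP_\infty x\to0$, the set $\{e/2\}$ is a minorant set of $y$.

\smallskip\noindent
The last assertion follows from Lemma~\ref{l.tight}.b).
\end{proof}

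\begin{rems}
1) The proofs of the spectral and convergence theorems
\cite[Theorems~6.1, 6.2 and~6.4]{GH} use the standard assumptions only through
(i) and its consequences. These theorems therefore hold under (ii).

2) Weakly compact minorant sets would not do. For the identity on
$\mathrm L^1[0,1]$, the weakly compact set
$\{g\in[0,\one]\mid\int g\ge\frac12\}$ satisfies \eqref{e.minorant} with
$y=\one$, but (i) fails.
\end{rems}

\section{Irreducible Semigroups}\label{s.irr}

An irreducible asymptotically atomic semigroup either tends to $0$ or has a
fixed vector $y>0$. If such a vector is given, minorants alone decide the
matter, whatever the Banach lattice.

\begin{thm}\label{t.irr}
Let $T$ be irreducible and let $y>0$ be a fixed vector. The following are
equivalent:
\begin{enumerate}
\item[(i)] $T$ is asymptotically atomic.
\item[(ii)] $T$ is \textbf{asymptotically periodic}: there are
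$e_1,\dots,e_d\in E_+$, permuted by each $T_s$, and
$\vphi_1,\dots,\vphi_d\in E'_+$ such that
$T_sx-\sum_j\vphi_j(x)T_se_j\to0$ for all $x\in E$.
\item[(iii)] There are a compact set $D\subseteq E$ and $v\in E_+$ with
$y\not\le v$ such that $\dist(T_sx,D+[0,v])\to0$ for each $x\in[0,y]$.
\item[(iv)] $y$ has a minorant set $C$ with $0\notin C$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Proposition~\ref{p.structure}.c). For
(ii)$\Rightarrow$(iii) take $v=0$. For (iii)$\Rightarrow$(iv) apply
Lemma~\ref{l.sources} with any $\vphi\in E'_+$ such that $\vphi((y-v)^+)>0$.

\smallskip\noindent
(iv)$\Rightarrow$(i): The vector $y$ is quasi-interior, so $T$ is tight. Each
fixed functional $\vphi>0$ is strictly positive, so $T$ has enough minorants.
By Theorem~\ref{t.main} it remains to prove hereditary mean ergodicity. Assume
that $H$ has finite index and that $0\ne\theta\in F:=\fix_H(T')$ vanishes on
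$\fix_H(T)$. We shall construct two disjoint, strictly positive elements of
$F$.

For $\zeta\in F$ and $s\in H$, the functional $T_s'\abs\zeta-\abs\zeta$ is
positive and vanishes at $y$. Hence it is zero, and $F$ is a sublattice of
$E'$. Each $T_s'$, $s\in S$, restricts to a positive operator on $F$, some
power of which is the identity. It is thus a lattice automorphism of $F$, and
it permutes the finite set
\[ \Phi:=\{T_r'\theta^+,\ T_r'\theta^-\mid r\in S\}. \]

For $\Psi\subseteq\Phi$ consider the closed ideal
\[ N_\Psi:=\{x\in E\mid\zeta(\abs x)=0\text{ for all }\zeta\in\Psi\}, \]
so that $N_\emptyset=E$. We have $T_sN_\Psi\subseteq N_{\Psi_s}$, where
$\Psi_s:=\{\zeta\in\Phi\mid T_s'\zeta\in\Psi\}$. The set $\Psi_s$ has as many
elements as $\Psi$, and it equals $\Psi$ if $s\in H$. Let $k$ be the largest
cardinality of a set $\Psi$ with $N_\Psi\ne\{0\}$, and let $J_1,\dots,J_m$ be
the non-zero ideals $N_\Psi$ with $\abs\Psi=k$. By maximality they are
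pairwise disjoint, and on each of them each $\zeta\in\Phi$ is either zero or
strictly positive. Their sum is a non-zero closed $T$-invariant ideal, whence
\[ E=J_1\oplus\dots\oplus J_m. \]
The associated band projections $P_j$ commute with $T_s$ for $s\in H$. So
$y_j:=P_jy$ lies in $\fix_H(T)$, and $y_j>0$ because $y$ is quasi-interior.

The sum of the elements of $\Phi$ is a non-zero positive fixed functional, so
it is strictly positive. For each $j$ there is therefore $s_j\in S$ such that
one of the functionals $T_{s_j}'\theta^\pm$ does not vanish at $y_j$. But they
agree at $y_j$, since $T_{s_j}y_j\in\fix_H(T)$. Hence both are strictly
positive on $J_j$. They are also disjoint. It follows that
\[ \zeta^1:=\sum_jP_j'T_{s_j}'\theta^+\qquad\text{and}\qquad
\zeta^2:=\sum_jP_j'T_{s_j}'\theta^- \]
are disjoint, strictly positive elements of $F$.

Choose $\delta>0$ with $\zeta^1,\zeta^2\ge2\delta$ on $C$, and $x\in[0,y]$ with
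$\zeta^1(x)+\zeta^2(y-x)<\delta$. For all $s\in H$ and $z\in C+E_+$ we get
$\zeta^1(z-T_sx)\ge\delta$ and $\zeta^2(z-T_s(y-x))\ge\delta$. As $H$ is
cofinal, this contradicts \eqref{e.minorant}.
\end{proof}

\subsection*{Zero--One Laws}

The attraction in (iii) is trivially true for $v=y$. By the theorem, if it
holds for any smaller $v$, then it holds for $v=0$. Here are two numerical
statements of the same kind.

\begin{cor}\label{c.osc}
Let $X$ be a compact Hausdorff space and let $T$ be irreducible on
$\mathrm C(X)$ with $T_s\one=\one$ for all $s$. Then $T$ is asymptotically
periodic if and only if there are a non-empty open set $U\subseteq X$ and
$\eta<1$ such that
\[ \limsup_{s\in S}\Bigl(\sup_UT_sf-\inf_UT_sf\Bigr)\le\eta
\qquad\text{for each }f\in[0,\one]. \]
\end{cor}

\begin{proof}
Necessity holds because compact subsets of $\mathrm C(X)$ are equicontinuous.
Conversely, let $\delta:=(1-\eta)/3$ and let $0<g\le\delta\one$ vanish outside
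$U$. For $f\in[0,\one]$ and all large $s$, either $T_sf\ge\delta$ on $U$ or
$T_sf\le1-\delta$ on $U$. So $\{g\}$ is a minorant set of $\one$.
\end{proof}

\begin{thm}\label{t.Lp}
Let $\mu$ be a probability measure and $1\le p<\infty$. Let $T$ be irreducible
on $\mathrm L^p(\mu)$ with $T_s\one=\one$ and $T_s'\one=\one$ for all $s$.
Suppose that there are a compact set $D\subseteq\mathrm L^1(\mu)$ and $\eta<1$
such that
\[ \limsup_{s\in S}\dist_{\mathrm L^1}(T_sf,D)\le\eta
\qquad\text{for each }f\in[-\one,\one]. \]
Then $T$ is asymptotically periodic. This applies, in particular, if the
infimum in \eqref{e.qc}, taken with $y=\one$, is less than $1$.
\end{thm}

\begin{proof}
The semigroup extends to an irreducible contraction semigroup on
$\mathrm L^1$. Since $\norm h_p^p\le\norm h_1$ for $\abs h\le\one$, a minorant
set of $\one$ in $\mathrm L^1$ is also one in $\mathrm L^p$. By
Theorem~\ref{t.irr} we may thus assume $p=1$. The constant family
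$\iota:=(\one)_t$ lies in $Z$, and $\abs\psi\le\norm\psi\,\iota$ for all
$\psi\in Z$.

Suppose that $Z$ has no atoms. Let $\eps>0$, and choose
$g_1,\dots,g_n\in\mathrm L^\infty$ such that each element of $D$ is within
distance $\eps$ of some $g_j$. By \eqref{e.oc}, Lemma~\ref{l.lyapunov} applies
to the functionals $\psi\mapsto(L\psi)(g_j^\pm)$. It gives disjoint
$\chi^1,\chi^2\in Z_+$ with sum $\iota$ such that $\omega:=\chi^1-\chi^2$
satisfies $(L\omega)(g_j)=0$ for all $j$. Take $t$ and $x$ from
Lemma~\ref{l.disjoint}.a) with $\delta=\eps$, and put $f:=\one-2x$. Then
\[ \omega_{t+s}(T_sf)=1-2\chi^1_{t+s}(T_sx)-2\chi^2_{t+s}(T_s(\one-x))>1-2\eps
\qquad(s\in S). \]
Moreover $\norm{\omega_{t+s}}_\infty\le1$, and
$\max_j\abs{\omega_{t+s}(g_j)}\le\eps$ for cofinally many $s$. For these $s$
we obtain $\dist(T_sf,D)\ge1-4\eps$, which is impossible for small $\eps$.

So there is $a\in A$. The elements of $\Gamma a$ are pairwise disjoint and lie
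below $\iota$. The functional $\psi\mapsto\psi_0(\one)$ takes the same
positive value on all of them. Hence $\Gamma a$ is finite. Its sum is fixed by
$\Gamma$, so it is a constant family $(h)_t$ with $h\in\mathrm L^\infty$ fixed
by all $T_s'$. Such functions form a sublattice in which each non-zero positive
element is positive almost everywhere, so this sublattice is $\R\one$. Thus
$\iota\in\spann\Gamma a$ and $Z=\spann\Gamma a$. In particular, $Z$ is finitely
concentrated. By Lemma~\ref{l.tight} and Proposition~\ref{p.lift}, $T$ is
asymptotically atomic, and hence asymptotically periodic.

For the last assertion, let $\norm{T_r-K}<1$ with $K$ compact and take for $D$
the closure of $K[-\one,\one]$.
\end{proof}

An irrational rotation of the circle shows that $\eta=1$ is not admissible in
either result.

\section{Convergence Theorems}\label{s.conv}

\subsection*{A Characterization of Convergence}

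\begin{thm}\label{t.conv}
Let $S$ be essentially divisible, for instance $S=\R_+$.
\begin{enumerate}
\item[a)] $T$ converges strongly to an AM-compact operator if and only if it
is tight, is mean ergodic, and has enough minorants.
\item[b)] In {\rm a)} one may omit mean ergodicity if $E$ has order continuous
norm. Alternatively, one may omit tightness if $E$ is an AL-space.
\item[c)] Let $T$ be irreducible with a fixed vector $y>0$. Then $T$ converges
strongly to a projection onto $\R y$ if and only if $y$ has a minorant set not
containing $0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $T$ converges strongly, then $\Tinf$ consists of its limit. Conversely, let
$T$ be asymptotically atomic. Each homomorphism of $S$ into a finite group is
trivial. By Proposition~\ref{p.structure}, $T$ therefore fixes each atom of
$E_\infty$, and $T_s\to P_\infty$ strongly. If $T$ is irreducible, then
$\dim E_\infty\le1$. Now apply Theorem~\ref{t.main}, Lemma~\ref{l.tight} and
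Theorem~\ref{t.irr}.
\end{proof}

\subsection*{Semigroups Dominating an AM-Compact Operator}

When the minorants come from dominated operators, as in
Lemma~\ref{l.sources}.2), neither ergodicity nor irreducibility has to be
assumed, and a sub-fixed point suffices. The idea of making the non-compact
remainder small is taken from \cite[Lemma~3.12]{GG}. We replace the order
continuity used there by weak$^*$ compactness in $E'$.

\begin{thm}\label{t.dom}
Let $E$ be any Banach lattice and let $y$ be a quasi-interior point with
$T_sy\le y$ for all $s$. Suppose that for each fixed functional $\vphi>0$
there are $r\in S$ and an AM-compact operator $K$ with $0\le K\le T_r$ and
$\vphi(Ky)>0$. Then $T$ satisfies \eqref{e.qc} and is asymptotically atomic.
If $S$ is essentially divisible, then $T$ converges strongly.
\end{thm}

\begin{proof}
Let $\calR_s$ be the set of operators $R$ such that $0\le R\le T_s$ and
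$T_s-R$ is AM-compact. It is convex and contains $T_s$, and its elements
satisfy $Ry\le y$. The identity
$T_sT_t-R_1R_2=(T_s-R_1)T_t+R_1(T_t-R_2)$ shows that
$\calR_s\calR_t\subseteq\calR_{s+t}$.

We claim that for each $0<\theta\in E'$ there are $s$ and $R\in\calR_s$ with
$\theta(y-Ry)>0$. Otherwise $\theta(T_sy)=\theta(y)$ for all $s$. Testing with
$R=T_s(T_r-K)$ gives also $\theta(T_sKy)=0$ for all $s$ and $r$ and all
AM-compact $K$ with $0\le K\le T_r$. By the Markov--Kakutani theorem, the
weak$^*$ closed convex hull of $\{T_s'\theta\mid s\in S\}$ contains a fixed
functional $\vphi$. It satisfies $\vphi(y)=\theta(y)>0$ and $\vphi(Ky)=0$ for
all such $K$, contrary to the hypothesis.

Let $0<\eps<\norm y$. The set
\[ \Theta:=\{\theta\in E'_+\mid\norm\theta\le M,\ \theta(y)\ge\eps\} \]
is weak$^*$ compact. Hence there are $R_j\in\calR_{s_j}$, $j=1,\dots,k$, such
that each $\theta\in\Theta$ is positive at some $y-R_jy$. Put
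\[ s:=\sum_js_j,\qquad t_j:=\sum_{i\ne j}s_i,\qquad
R:=\frac1k\sum_jR_jT_{t_j}\in\calR_s. \]
Then $y-Ry\ge\frac1k\sum_j(y-R_jy)$. So there is $\delta>0$ with
$\theta(y-Ry)\ge\delta$ for all $\theta\in\Theta$.

Let $n>\norm y/\delta$, and let $\theta\in E'_+$ with $\norm\theta\le1$. If
$\theta(R^ny)\ge\eps$, then $(R^i)'\theta\in\Theta$ for $0\le i<n$, since
$R^iy\ge R^ny$ and $0\le R^i\le T_{is}$. This would give
\[ \norm y\ge\theta(y-R^ny)=\sum_{i<n}\theta\bigl(R^i(y-Ry)\bigr)\ge n\delta, \]
which is false. Thus $\norm{R^n}_{\mathcal L(E_y;E)}=\norm{R^ny}\le\eps$. As
$T_{ns}-R^n$ is AM-compact, \eqref{e.qc} holds. So the standard assumptions are
satisfied, and $T$ is asymptotically atomic by \cite[Theorem~4.3]{GH}.
Convergence follows as in Theorem~\ref{t.conv}.
\end{proof}

\begin{cor}\label{c.dom}
Let $(T_s)_{s\ge0}$ be a bounded, positive and irreducible semigroup on an
arbitrary Banach lattice. Suppose that $T_sy\le y$ for some $y>0$ and all $s$,
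and that some $T_r$ dominates a non-zero positive AM-compact operator $K$.
Then $T$ converges strongly.
\end{cor}

\begin{proof}
By irreducibility $y$ is quasi-interior, so $Ky>0$. Each fixed functional
$\vphi>0$ is strictly positive, so Theorem~\ref{t.dom} applies.
\end{proof}

\section{Conclusion: Earlier Theorems and Examples}\label{s.concl}

\subsection*{Historical Remarks}

Convergence of stochastic semigroups on $\mathrm L^1$ that dominate a kernel
operator was proved by Pich\'or and Rudnicki \cite{PR}. Gerlach \cite{Ger}
extended this to Banach lattices with order continuous norm. Gerlach and
Gl\"uck \cite{GG} passed to AM-compact operators and general $S$. Apart from
consequences for particular function spaces in \cite[Section~6]{GG}, the
general domination theorems known to us all keep order continuity; see
\cite[Theorem~7.5]{GH} and \cite[Corollary~3.3]{Gl}. Corollary~\ref{c.dom} is
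\cite[Theorem~7.5]{GH} without it.

Reducible semigroups are covered by \cite[Theorem~3.11]{GG}. There the norm is
order continuous, there is a quasi-interior fixed point $y$, each $x\ge0$ with
$T_sx\ge x$ for all $s$ is fixed, and each fixed $x>0$ satisfies $Kx>0$ for
some AM-compact $K$ with $0\le K\le T_r$. These hypotheses imply those of
Theorem~\ref{t.dom}. Indeed, let $\vphi>0$ be a fixed functional and let $N$
be its null ideal, an invariant projection band. Write $y=y_1+y_2$ with
$y_1\in N$ and $0<y_2\in N^d$. Then $T_sy_1\le y_1$, so $T_sy_2\ge y_2$, and
$y_2$ is fixed. For a suitable $K$ we get $0<Ky_2\le y_2$, whence
$\vphi(Ky)>0$.

On AL-spaces, a bounded, positive and mean ergodic one-parameter semigroup
containing an AM-compact operator converges \cite[Theorem~2.1]{GGK}. This is
the case $K=T_r$ of Lemma~\ref{l.sources}.2), combined with
Theorem~\ref{t.conv}.b). Misajleski, \v Skrekovski and Velinov \cite{MSV}
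recently showed that it fails on $\mathrm L^p$ for $1<p<\infty$. By
Theorem~\ref{t.conv}, what their example lacks is precisely tightness.

Minorant sets are modelled on the lower bounds of Lasota and Yorke \cite{LY},
which were developed further in \cite{GGlower,GW}. A classical lower bound
corresponds to an operator $K$ of rank one in Lemma~\ref{l.sources}.3).
Requiring a bound for only one of $x$ and $y-x$ allows for periodic behaviour.
Admitting compact sets of bounds brings in AM-compact operators.

Condition (iii) of Theorem~\ref{t.irr} is related to the theory of
constrictive operators; see \cite{LLY,Bar,Rab} and the monograph \cite{Em}.
There the attractor has to work for the whole unit ball, here only for one
order interval. Corollary~\ref{c.osc} may be compared with stability criteria
for Feller semigroups based on eventual continuity \cite{GLLL}, in which the
asymptotic oscillation has to tend to $0$ as $U$ shrinks. For $S=\N_0$, the
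uniform case of Theorem~\ref{t.Lp} is close to Bradley's theorem that the
strong mixing coefficients of a mixing stationary sequence either tend to $0$
or all equal $1/4$; see \cite{Bra}.

\subsection*{Examples}

The first example shows that Theorem~\ref{t.main} covers strictly more
semigroups than the quasi-compactness and domination theorems.

\begin{ex}\label{x.doubling}
Let $\tau$ be the doubling map of $[0,1]$ and
$Uf(\xi):=\frac12f(\frac\xi2)+\frac12f(\frac{\xi+1}2)$ its transfer operator on
$E=\mathrm L^1[0,1]$. Then $U^nf\to(\int f)\one$ for all $f$, so $(U^n)_n$ is
irreducible and asymptotically atomic.

Let $y$ be any quasi-interior point and let $(r_k)$ be the Rademacher
functions. The operator $U^n$ maps $y\cdot(r_k\circ\tau^n)\in[-y,y]$ to
$r_kU^ny$, and $\norm{(r_k-r_l)U^ny}\to\norm y$ as $l\to\infty$. Hence the
infimum in \eqref{e.qc} is at least $\norm y/2$. By Theorem~\ref{t.dom}, no
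power of $U$ dominates a non-zero positive AM-compact operator either.
\end{ex}

\begin{ex}
None of the three conditions in Theorem~\ref{t.main}.(ii) follows from the
other two. The identity on $\mathrm L^1[0,1]$ lacks only minorants. The right
shift on $\ell^2$ lacks only tightness. For ergodicity, let
$E=\mathrm C[0,1]\times\R$ and $T_t(f,c):=(f_t,c)$ for $t\ge0$, where
\[ f_t(\xi):=\mathrm e^{-t\xi}f(\xi)+(1-\mathrm e^{-t\xi})\,\frac{f(0)+c}2. \]
This positive semigroup fixes the order unit $y=(\one,1)$, so it is tight. Up
to an error that tends to $0$ uniformly, $f_t$ takes its values between $f(0)$
and $(f(0)+c)/2$. So Lemma~\ref{l.sources}.1) applies with $v=y/2$ and
$D=\{(a\one,c)\mid a,c\in[0,1]\}$, and $T$ has enough minorants. However, the
fixed space is $\R y$, and the fixed functional $(f,c)\mapsto f(0)-c$ vanishes
on it. Thus $T$ is not mean ergodic. This also shows that Theorem~\ref{t.irr}
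needs irreducibility.
\end{ex}

\begin{ex}
In Corollary~\ref{c.dom} one cannot weaken $T_sy\le y$ to the condition
$T_sy\le cy$ of the standard assumptions. We use a non-local operator of a
type known to lack a principal eigenfunction \cite{Cov}. On $\mathrm C[0,1]$,
let $T$ be generated by $f\mapsto-\sqrt\xi\,f+\frac14(\int f)\one$. Then
\[ T_tf(\xi)=\mathrm e^{-t\sqrt\xi}f(\xi)
+\frac14\int_0^t\mathrm e^{-(t-r)\sqrt\xi}\Bigl(\int T_rf\Bigr)\,\mathrm dr. \]
For $f\ge0$ we get $T_tf\ge\frac t4\mathrm e^{-t}(\int f)\one$. So $T$ is
irreducible and $T_1$ dominates a positive operator of rank one.

Put $b(t):=\int T_t\one$. Since $\int_0^1\xi^{-1/2}\,\mathrm d\xi=2$, we have
$\int_0^tb\le2+\frac12\int_0^tb$, and so $\int_0^\infty b\le4$. Therefore
$T_t\one\le2\cdot\one$ for all $t$. A uniform limit $h\ge0$ of $T_t\one$ would
satisfy $\int h=0$ and $h(0)\ge1$. Hence $T$ does not converge.
\end{ex}

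\appendix

\section{Lyapunov's Theorem in Vector Lattices}

Lyapunov's convexity theorem states that an $\R^d$-valued measure which is
absolutely continuous with respect to an atomless finite measure has convex
range; see \cite[Chapter~IX]{DU}. We have used it in the following form.

\begin{lem}\label{l.lyapunov}
Let $Y$ be a Dedekind complete vector lattice without atoms. Let
$\beta^1,\dots,\beta^k\in Y_+$, and let $\lambda_1,\dots,\lambda_n$ be positive
order continuous functionals on $Y$. Then there is a band projection $P$ on $Y$
with $\lambda_j(P\beta^i)=\frac12\lambda_j(\beta^i)$ for all $i$ and $j$.
\end{lem}

\begin{proof}
The band projections form a complete Boolean algebra. It has no atoms, since
each non-zero band of $Y$ contains two disjoint non-zero vectors. By order
continuity, the maps
\[ \nu(P):=\bigl(\lambda_j(P\beta^i)\bigr)_{i,j}\qquad\text{and}\qquad
\mu(P):=\sum_{i,j}\lambda_j(P\beta^i) \]
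are completely additive. So there is a largest projection $P_0$ with
$\mu(P_0)=0$, and we may assume $P_0\ne I$. The projections below $I-P_0$,
together with $\mu$, form an atomless finite measure algebra. By the
Loomis--Sikorski theorem it is the measure algebra of an atomless finite
measure space. On this space $\nu$ is a $\mu$-continuous vector measure. Its
range is convex and contains $0$ and $\nu(I-P_0)=\nu(I)$, hence also
$\frac12\nu(I)$.
\end{proof}

\end{document}
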